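\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\BD}{\mathsf{BD}}
\newcommand{\CPL}{\mathsf{CPL}}
\newcommand{\LBD}{\mathcal{L}_{\BD}}
\newcommand{\Lcirc}{\mathcal{L}_\circ}
\newcommand{\Ltri}{\mathcal{L}_\triangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Hy}{\mathsf{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\val}[1]{\mathbf{#1}}
\newcommand{\four}{\mathbf{4}}
\newcommand{\Pt}{\mathsf{P}}
\newcommand{\np}{\mathsf{NP}}
\newcommand{\conp}{\mathsf{coNP}}
\newcommand{\DP}{\mathsf{DP}}
\newcommand{\BH}{\mathsf{BH}_4}
\newcommand{\Sig}[1]{\Sigma^{\mathsf{P}}_{#1}}
\newcommand{\Pii}[1]{\Pi^{\mathsf{P}}_{#1}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\two}{\mathsf{two}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\up}{{\uparrow}}

\newtheorem{theorem}{Theorem}
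\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{convention}{Convention}

\title{The Complexity of Theory-Minimal Abduction\\ in Belnap--Dunn Logic and Its Expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An abductive solution is theory-minimal if no proper solution is strictly weaker modulo the background theory. Bienvenu, Inoue, and Kozhemiachenko left open the complexity of recognising such solutions, and of relevance and necessity of hypotheses with respect to them, in classical logic and in the expansions $\BD_\triangle$ and $\BD_\circ$ of Belnap--Dunn logic. We prove that in all three logics these problems are complete for $\Pii2$, $\Sig3$, and $\Pii3$, even with unrestricted hypotheses. We then determine their complexity for every language of one-variable literals over Belnap--Dunn logic, both for arbitrary and for atomic observations. The three bounds above are attained precisely when some literal can rule out contradictory information. Otherwise, recognition is complete for $\DP$ or for the fourth level of the Boolean hierarchy. We also give a linear-size translation into classical abduction that preserves both entailment-minimal and theory-minimal solutions.
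\end{abstract}

\section{Introduction}

To solve an abduction problem is to find hypotheses which, together with a theory $\Gamma$, consistently entail an observation $\chi$~\cite{EG}. Solutions are usually conjunctions of literals, and one prefers those that assume as little as possible. If solutions are compared by entailment alone, one obtains the familiar subset-minimal solutions. A solution may, however, commit us to much more than it says once $\Gamma$ is taken into account. Comparing solutions by entailment \emph{modulo $\Gamma$} gives the \emph{theory-minimal} solutions, also called least presumptive~\cite{Poole} or least specific~\cite{Stickel}.

\paragraph{Abduction in Belnap--Dunn Logic}
The four-valued logic $\BD$~\cite{Dunn,Belnap} allows one to reason from contradictory theories. Bienvenu, Inoue, and Kozhemiachenko~\cite{BIK} studied abduction in $\BD$ with two languages of hypotheses. The language $\Ltri$ can say that there is no information supporting $p$ (written $\neg\triangle p$), and $\Lcirc$ can say that the information on $p$ is reliable ($\circ p$) or unreliable ($\bullet p$). Their minimal solutions are required to be \emph{proper}, i.e., not to entail $\chi$ without the help of $\Gamma$.

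\begin{example}\label{ex:backup}
Unless a backup was aborted ($a$), it wrote two copies ($y$ and $y'$). Let $\Gamma=\{a\vee y,a\vee y'\}$ and $\chi=y\wedge y'$. Then $\neg\triangle a$ is a theory-minimal solution. The solution $y\wedge y'$ is strictly weaker modulo $\Gamma$, but it is not proper.
\end{example}

The complexity table of~\cite{BIK} has nine entries without a matching lower bound. For $\Ltri$, $\Lcirc$, and classical propositional logic ($\CPL$), it places recognition of theory-minimal solutions in $\Pii2$, relevance in $\Sig3$, and necessity in $\Pii3$ \cite[Table~2, Theorems~12 and~15]{BIK}. The authors ask for the exact complexity and for that of the related theory prime implicates of Marquis~\cite{Marquis}. They also ask for a translation of $\Lcirc$-abduction into $\CPL$ that preserves entailment-minimal solutions, about non-atomic $\Lcirc$-literals, and about further expansions of $\BD$.

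\paragraph{Theory-Minimality in Other Settings}
Inoue and Kozhemiachenko~\cite{IK} met the same gap for recognition in \L{}ukasiewicz logic. The closest lower bound we know is due to Cooper and Amgoud~\cite[Theorem~1]{CA}, who show that testing coverage-based prime-implicant explanations of a classifier under constraints is $\Pii2$-complete. This is essentially classical recognition without the properness requirement, with the literals of one given instance as hypotheses. That case of our results should thus be credited to them. It does not cover relevance, necessity, or unrestricted hypotheses. Nor does it transfer to $\Ltri$, where recognition without properness is in $\DP$ (Theorem~\ref{th:atomicII}).

\paragraph{Contributions}
We show that all nine upper bounds are tight, even if every literal is a hypothesis, the theory consists of clauses $p\vee q$, and the observation is negation-free. This is part of a complete classification (Theorem~\ref{th:main}) covering every language of literals that constrain the value of one variable. For atomic observations, the classification separates $\Ltri$ from $\Lcirc$: recognition is polynomial in the former and $\Pii2$-complete in the latter. We derive tight bounds for theory prime implicates, for \L{}ukasiewicz logic, and for non-atomic $\Lcirc$-hypotheses, and we construct the translation asked for in~\cite{BIK}.

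Our reductions use primed copies of variables to encode assignments, as in~\cite{EG}, and the formulas $p\vee\neg p$ and $p\wedge\neg p$ to recover classical reasoning, as in~\cite{BIK}. Describing literals by sets of truth values is standard in many-valued logic~\cite{Haehnle}.

\paragraph{Plan of the Paper}
Section~\ref{sec:BD} introduces $\BD$ and literal languages. Section~\ref{sec:abd} defines abduction and states the classification. Section~\ref{sec:terms} collects facts about entailment from terms, and Section~\ref{sec:compl} proves the complexity results. The translation into $\CPL$ is given in Section~\ref{sec:emb}, and Section~\ref{sec:disc} concludes.

\section{$\BD$ and Its Literal Languages}\label{sec:BD}

Let $\LBD$ be the set of formulas over $\{\neg,\wedge,\vee\}$ and let $\four=\{\val T,\val B,\val N,\val F\}$. We write subsets of $\four$ as words, so $\val{TB}$ stands for $\{\val T,\val B\}$. A \emph{valuation} $v$ maps variables to $\four$. We set $v\models p$ iff $v(p)\in\val{TB}$ and $v\models\neg p$ iff $v(p)\in\val{FB}$. This relation is extended to $\LBD$ by passing to negation normal form and reading $\wedge$ and $\vee$ classically. Entailment is preservation of $\models$. On valuations with values in $\val{TF}$, the semantics is classical. We write $v[p\mapsto c]$ for $v$ with the value of $p$ changed to $c$.

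The \emph{information order} on $\four$ has least element $\val N$ and greatest element $\val B$, while $\val T$ and $\val F$ are incomparable. Valuations are ordered pointwise. Induction on formulas gives \emph{persistence}: if $\phi\in\LBD$, $v\models\phi$, and $v\leq w$, then $w\models\phi$. The constant valuation $v_{\val B}$ with value $\val B$ satisfies every $\LBD$-formula.

In a truth-functional expansion of $\BD$, a formula in one variable $p$ holds iff the value of $p$ lies in a certain set. Only this set matters for abduction.

\begin{definition}
A \emph{literal language} $\LL$ is a family of non-empty subsets of $\four$, called \emph{signs}, that contains $\val{TB}$ and $\val{FB}$. A \emph{literal} $S{:}p$, where $S\in\LL$, is satisfied by $v$ iff $v(p)\in S$. A \emph{term} is a finite set of literals, read conjunctively. For a term $\tau$, we let $\tau_p$ be the set of its literals over $p$ and $\tau[p]$ the intersection of their signs (or $\four$ if there are none).
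\end{definition}

We write $p$ and $\neg p$ for $\val{TB}{:}p$ and $\val{FB}{:}p$. The two languages of~\cite{BIK} are
\[
\Ltri=\{\val{TB},\val{FB},\val{FN},\val{TN}\}\qquad\text{and}\qquad\Lcirc=\{\val{TB},\val{FB},\val{TF},\val{BN}\},
\]
whose additional literals are $\neg\triangle p,\neg\triangle\neg p$ and $\circ p,\bullet p$, respectively.\footnote{We thus identify $\triangle p$ with $p$ and $\triangle\neg p$ with $\neg p$. This matters only for necessity with unrestricted hypotheses, where $p$ could otherwise always be traded for $\triangle p$.}

\begin{definition}
A literal language has \emph{type I} if all its signs contain $\val B$, \emph{type III} if some sign contains $\val T$ and $\val F$ but not $\val B$, and \emph{type II} otherwise. A language of type~I is \emph{exceptional} if both $\val{BN}$ and $\val{TFB}$ are signs.
\end{definition}

Plain $\BD$ has type~I, $\Ltri$ has type~II, and $\Lcirc$ has type~III, as does the language of all one-variable formulas of a functionally complete expansion. The smallest exceptional language has the literals $p$, $\neg p$, $\bullet p$, and $p\vee\neg p$.

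\section{Theory-Minimal Abduction}\label{sec:abd}

We use the definitions of~\cite{BIK}, stated for an arbitrary literal language. Classical problems are defined in the same way, with two-valued valuations and literals $p$, $\neg p$.

\begin{definition}
An \emph{abduction problem} is a triple $\PP=\langle\Gamma,\chi,\Hy\rangle$, where $\Gamma\cup\{\chi\}\subseteq\LBD$ is finite, $\Gamma\not\models\chi$, and $\Hy$ is a finite set of literals (\emph{hypotheses}).
\begin{itemize}
\item A term $\tau\subseteq\Hy$ is a \emph{solution} if $\Gamma\cup\tau$ is satisfiable and $\Gamma,\tau\models\chi$. It is \emph{proper} if $\tau\not\models\chi$.
\item A term $\sigma$ is \emph{weaker} than $\tau$ if $\Gamma,\tau\models\sigma$, and \emph{strictly weaker} if moreover $\Gamma,\sigma\not\models\tau$.
\item A proper solution is \emph{theory-minimal} if no proper solution is strictly weaker. A solution is \emph{prime} if no solution at all is strictly weaker.
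\item A proper solution $\tau$ is \emph{entailment-minimal} if there is no proper solution $\sigma$ with $\tau\models\sigma$ and $\sigma\not\models\tau$.
\end{itemize}
\end{definition}

\begin{convention}
Hypotheses are \emph{unrestricted} if $\Hy$ contains all literals over the variables of $\Gamma\cup\{\chi\}$; we then omit $\Hy$. An observation is \emph{atomic} if it is a variable. \emph{Recognition} asks whether a given term is a theory-minimal solution. \emph{Relevance} and \emph{necessity} ask whether a given hypothesis belongs to some, respectively every, theory-minimal solution.
\end{convention}

Hardness refers to polynomial-time many-one reductions. Recall that $\DP$ consists of the differences of two $\np$ languages. The class $\BH$, the fourth level of the Boolean hierarchy~\cite{Cai}, consists of the languages $(L_1\setminus L_2)\cup(L_3\setminus L_4)$ with $L_1\supseteq L_2\supseteq L_3\supseteq L_4$ in $\np$.

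\begin{table}[t]
\centering
\begin{tabular}{lcccccc}
\toprule
&\multicolumn{3}{c}{Arbitrary observation}&\multicolumn{3}{c}{Atomic observation}\\
Language&Recog.&Relev.&Necess.&Recog.&Relev.&Necess.\\\midrule
Type I, not exceptional&$\DP$&$\Sig2$&$\Pii2$&in $\Pt$&in $\Pt$&in $\Pt$\\[.2em]
Type I, exceptional&$\BH$&$\Sig2$&$\Pii2$&in $\Pt$&in $\Pt$&in $\Pt$\\[.2em]
Type II (e.g., $\Ltri$)&$\Pii2$&$\Sig3$&$\Pii3$&in $\Pt$&$\np$&$\conp$\\[.2em]
Type III (e.g., $\Lcirc$)&$\Pii2$&$\Sig3$&$\Pii3$&$\Pii2$&$\Sig3$&$\Pii3$\\[.2em]
$\CPL$&$\Pii2$&$\Sig3$&$\Pii3$&$\Pii2$&$\Sig3$&$\Pii3$\\\bottomrule
\end{tabular}
\caption{Complexity of theory-minimal abduction. Entries other than `in $\Pt$' denote completeness.}
\label{tab:main}
\end{table}

\begin{theorem}\label{th:main}
For every literal language and for $\CPL$, the complexity of recognition, relevance, and necessity is as shown in Table~\ref{tab:main}.
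\end{theorem}

The theorem combines Theorems~\ref{th:hard} and~\ref{th:atomicIII}--\ref{th:Ilower} below. The general upper bounds are obtained as in~\cite{BIK}. Satisfiability is in $\np$ and entailment is in $\conp$. To refute theory-minimality, one shows that the term is not a proper solution, or guesses a strictly weaker proper solution and checks it with an $\np$ oracle. Thus recognition is in $\Pii2$. Guessing a theory-minimal solution that contains or omits a hypothesis puts relevance in $\Sig3$ and necessity in $\Pii3$.

\section{Entailment From Terms}\label{sec:terms}

\subsection{Negation-Free Problems}

We first show how to read a negation-free classical problem in a literal language. Suppose that a sign $D_p\in\{\val{TB},\val{FB},\val{TFB}\}$ of $\LL$ has been chosen for each variable $p$. Let $\hat p$ be $p$, $\neg p$, or $p\vee\neg p$, accordingly; we identify $\hat p$ with the literal $D_p{:}p$. For a negation-free formula $\phi$, let $\hat\phi$ result from replacing each $p$ by $\hat p$, and similarly for sets of formulas. The \emph{shadow} $\tau^\sharp$ of a satisfiable term $\tau$ is the classical term that contains $p$ if $\tau[p]\subseteq D_p$ and $\neg p$ if $\tau[p]\cap D_p=\varnothing$.

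\begin{lemma}\label{lem:shadow}
Let $\Gamma$ and $\chi$ be negation-free and let $\tau,\sigma$ be satisfiable terms. Then $\tau$ is a (proper) solution of $\langle\hat\Gamma,\hat\chi\rangle$ iff $\tau^\sharp$ is a (proper) classical solution of $\langle\Gamma,\chi\rangle$. Moreover, $\hat\Gamma,\tau\models\sigma$ implies $\Gamma,\tau^\sharp\models\sigma^\sharp$.
\end{lemma}
\begin{proof}
Let $v^\sharp$ be the classical valuation that makes $p$ true iff $v(p)\in D_p$. Then $v\models\hat\phi$ iff $v^\sharp\models\phi$ for negation-free $\phi$. A term constrains each variable separately, so $v\mapsto v^\sharp$ maps the models of $\tau$ onto the models of $\tau^\sharp$, and likewise for $\sigma$. Both statements follow.
\end{proof}

\subsection{Languages of Types I and II}

In these languages, a sign containing $\val T$ and $\val F$ contains $\val B$. Signs are therefore closed under joins, and every satisfiable term $\tau$ has a greatest model $t_\tau$. The first part of the next lemma extends \cite[Theorem~5]{BIK}. The second part shows that a strict weakening can be localised to one variable.

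\begin{lemma}\label{lem:exchange}
Let $\LL$ have type I or II.
\begin{enumerate}
\item Satisfiability of $\Gamma\cup\tau$ and entailment $\Gamma,\tau\models\sigma$ are decidable in polynomial time for terms $\tau,\sigma$.
\item Let $\tau\subseteq\Hy$ be satisfiable with $\Gamma$, and put $\bar\tau=\{\ell\in\Hy\mid\Gamma,\tau\models\ell\}$. If $\sigma\subseteq\Hy$ is strictly weaker than $\tau$, then so is $(\bar\tau\setminus\bar\tau_p)\cup\sigma_p$ for some variable $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Statement 1, we may assume that $\tau$ is satisfiable. By persistence, $\Gamma\cup\tau$ is satisfiable iff $t_\tau\models\Gamma$. Likewise, $p$ takes the value $c$ in some model of $\Gamma\cup\tau$ iff $c\in\tau[p]$ and $t_\tau[p\mapsto c]\models\Gamma$.

For Statement 2, note that $\bar\tau$ is equivalent to $\tau$ modulo $\Gamma$ and that $\sigma\subseteq\bar\tau$. Let $t=t_{\bar\tau}$, so that $t\models\Gamma$ and $t\leq t_\sigma$. If $t_\sigma(p)>t(p)$ for some $p$, put $c=t_\sigma(p)$. Then $t[p\mapsto c]\geq t$. If $t_\sigma=t$, choose a model $v$ of $\Gamma\cup\sigma$ and a variable $p$ with $v(p)\notin\bar\tau[p]$, and put $c=v(p)$. Then $t[p\mapsto c]\geq v$. In either case, $t[p\mapsto c]$ satisfies $\Gamma$ by persistence, and $c\in\sigma[p]\setminus\bar\tau[p]$. Hence this valuation satisfies $(\bar\tau\setminus\bar\tau_p)\cup\sigma_p$ but not $\bar\tau$.
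\end{proof}

\section{Complexity of Theory-Minimal Abduction}\label{sec:compl}

We identify a classical valuation with its set of true variables. Each variable $u$ under consideration has a fresh copy $u'$. For a set $U$ of variables and an assignment $\alpha:U\to\{0,1\}$, put $U'=\{u'\mid u\in U\}$ and
\[
\one(U)=\bigwedge_{u\in U}(u\vee u'),\qquad
\two(U)=\bigvee_{u\in U}(u\wedge u'),\qquad
[\alpha]=\{u\mid\alpha(u)=1\}\cup\{u'\mid\alpha(u)=0\}.
\]
For $\theta$ in negation normal form, $\theta^*$ results from replacing each $\neg u$ by $u'$. Thus $\theta^*$ is negation-free, and $[\alpha]\models\theta^*$ iff $\alpha\models\theta$.

Let the variables of $\theta$ be partitioned into non-empty sets $X,Y,Z$, and let $\alpha,\beta,\gamma$ range over assignments to $X,Y,Z$. We say that $\beta$ \emph{refutes} $\alpha$ if $\theta(\alpha,\beta,\gamma)$ holds for all $\gamma$, and that $\alpha$ is \emph{winning} if no $\beta$ refutes it. By the standard results on quantified Boolean formulas~\cite{Wrathall}, it is $\Pii2$-complete to decide whether a given $\alpha$ is winning, and $\Sig3$-complete to decide whether a winning $\alpha$ exists.

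\subsection{Arbitrary Observations: Types II and III}

We take fresh variables $a,h,k$, put $R=Y\cup Y'\cup\{h,k\}$, and define
\begin{align*}
\Gamma_1&=\{z\vee z'\mid z\in Z\}\cup\{a\vee r\mid r\in R\},\\
\chi_1&=\two(X)\vee\Bigl(\one(X)\wedge k\wedge\bigl(\two(Y)\vee(\one(Z)\wedge\theta^*)\bigr)\Bigr).
\end{align*}
As in Example~\ref{ex:backup}, the hypothesis $\neg a$ yields both $y$ and $y'$. A weaker solution that avoids $\neg a$ has to choose between them in order to remain proper.

\begin{lemma}\label{lem:first}
The following hold in the classical problem $\langle\Gamma_1,\chi_1\rangle$.
\begin{enumerate}
\item The terms $[\alpha]\cup\{\neg a\}$ and $[\alpha]\cup\{\neg a,h\}$ are proper solutions.
\item If $\beta$ refutes $\alpha$, then $[\alpha]\cup[\beta]\cup\{k\}$ is a proper solution.
\item Every proper solution includes some $[\alpha]$, and it contains $k$ or $\neg a$.
\item If $\alpha$ is winning, every proper solution weaker than $[\alpha]\cup\{\neg a\}$ includes $[\alpha]\cup\{\neg a\}$.
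\end{enumerate}
\end{lemma}
\begin{proof}
For Statement 1, making all variables except $a$ true shows consistency. Together with $\Gamma_1$, the terms entail $\one(X)$, $k$, and $\two(Y)$. They are proper because the valuation $[\alpha]\cup\{h\}$ falsifies $\chi_1$.

For Statement 2, making all variables true shows consistency. Every model of $\Gamma_1$ and the term includes $[\alpha]\cup[\beta]\cup[\gamma]\cup\{k\}$ for some $\gamma$, so it satisfies $\theta^*$ and $\chi_1$. The valuation $[\alpha]\cup[\beta]\cup\{k\}$ falsifies $\two(X)$, $\two(Y)$, and $\one(Z)$, which shows properness.

For Statement 3, let $\sigma$ be a proper solution. It contains no pair $x,x'$, as it would otherwise entail $\two(X)$. The variables in $X\cup X'$ do not occur in $\Gamma_1$. Hence $\Gamma_1\cup\sigma$ has a model $M$ in which only those among them that belong to $\sigma$ are true. Since $M$ satisfies $\chi_1$ but not $\two(X)$, it satisfies $\one(X)$, so $\sigma$ includes some $[\alpha]$. If $\sigma$ contained neither $k$ nor $\neg a$, then $(M\cup\{a\})\setminus\{k\}$ would satisfy $\Gamma_1\cup\sigma$ and falsify $\chi_1$.

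For Statement 4, let $\sigma$ be such a solution. The literals entailed by $\Gamma_1\cup[\alpha]\cup\{\neg a\}$ are those in $[\alpha]\cup\{\neg a\}\cup R$. So $\sigma$ is a subset of this set, and $[\alpha]\subseteq\sigma$ by Statement~3. Suppose that $\neg a\notin\sigma$. Then $k\in\sigma$, and by properness $\sigma$ contains no pair $y,y'$. Thus $\sigma\subseteq[\alpha]\cup[\beta]\cup\{h,k\}$ for some $\beta$. As $\alpha$ is winning, $\theta(\alpha,\beta,\gamma)$ fails for some $\gamma$. The valuation $[\alpha]\cup[\beta]\cup[\gamma]\cup\{a,h,k\}$ then satisfies $\Gamma_1\cup\sigma$ and falsifies $\chi_1$, a contradiction.
\end{proof}

\begin{theorem}\label{th:hard}
In $\CPL$ and in every language of type II or III, recognition is $\Pii2$-complete, relevance is $\Sig3$-complete, and necessity is $\Pii3$-complete, even with unrestricted hypotheses. For $\CPL$, $\Ltri$, and $\Lcirc$, one can also require that the theory consist of clauses $p\vee q$ and that the observation be negation-free.
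\end{theorem}
\begin{proof}
We choose the signs $D_p$ as follows. Some sign $S$ omits $\val B$. Either $S$ is disjoint from $\val{TB}$, or $S\cap\val{TB}=\{\val T\}$ is disjoint from $\val{FB}$. We can therefore choose $D_a\in\{\val{TB},\val{FB}\}$ and a satisfiable term $\nu$ over $a$ with $\nu[a]\cap D_a=\varnothing$. Given $D_a$, we take such a term with $\nu[a]$ maximal under inclusion. Let $D_k=\val{TFB}$ if this is a sign, and $D_k=\val{TB}$ otherwise. In both cases, $D_k$ is not an intersection of strictly larger signs. Let $D_p=\val{TB}$ for all other $p$. In $\Ltri$ and $\Lcirc$, all $D_p$ can be $\val{TB}$, with $\nu=\{\neg\triangle a\}$ and $\nu=\{\neg a,\circ a\}$, respectively.

Consider $\langle\hat\Gamma_1,\hat\chi_1\rangle$ with unrestricted hypotheses, and put $\tau_\alpha=[\alpha]\cup\nu$. We use Lemma~\ref{lem:shadow} throughout.

\emph{Claim 1. If $\alpha$ is winning, then $\tau_\alpha$ and $\tau_\alpha\cup\{h\}$ are theory-minimal.} Both are proper solutions by Lemma~\ref{lem:first}(1), and they are equivalent modulo $\hat\Gamma_1$. Let $\sigma$ be a weaker proper solution. By Lemma~\ref{lem:first}(4), $\sigma\models[\alpha]$ and $\sigma[a]\cap D_a=\varnothing$. For each $c\in\nu[a]$, the valuation $v_{\val B}[a\mapsto c]$ satisfies $\hat\Gamma_1\cup\tau_\alpha$ and hence $\sigma$. Thus $\nu[a]\subseteq\sigma[a]$, and equality holds by maximality. So $\sigma\models\tau_\alpha$.

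\emph{Claim 2. If some $\beta$ refutes $\alpha$, then no theory-minimal $\tau$ has $[\alpha]\cup\{\neg a\}\subseteq\tau^\sharp$.} Indeed, the proper solution $[\alpha]\cup[\beta]\cup\{\hat k\}$ of Lemma~\ref{lem:first}(2) is weaker than such a term $\tau$. It is strictly weaker because $v_{\val B}$ satisfies it and $\hat\Gamma_1$, but not $\tau$.

\emph{Claim 3. If $\tau$ is theory-minimal and $\neg a\notin\tau^\sharp$, then $h\notin\tau$ and $\hat k\in\tau$.} By Lemma~\ref{lem:first}(3), $k\in\tau^\sharp$. Hence $\tau$ entails $\sigma=(\tau\setminus(\tau_h\cup\tau_k))\cup\{\hat k\}$, and $\sigma^\sharp$ is $\tau^\sharp$ without its literal over $h$, if it has one. A classical model of $\Gamma_1\cup\sigma^\sharp$ becomes a model of $\Gamma_1\cup\tau^\sharp$ when we make $a$ true and give $h$ a suitable value. Neither variable occurs in $\chi_1$, so $\Gamma_1,\sigma^\sharp\models\chi_1$. Thus $\sigma$ is a proper solution, and minimality gives $\hat\Gamma_1,\sigma\models\tau$.

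Since $\tau[a]$ meets $D_a$ and $\Gamma_1$ is negation-free, $\hat\Gamma_1\cup\sigma$ has a model with the value of $a$ in $D_a$. It remains a model if we give $h$ any value and $k$ any value in $D_k$. Therefore $\tau[h]=\four$ and $\tau[k]=D_k$. The first equality gives $h\notin\tau$. The second gives $\hat k\in\tau$ by the choice of $D_k$.

By Claims 1 and 2, $\tau_\alpha$ is theory-minimal iff $\alpha$ is winning. If a winning $\alpha$ exists, Claim~1 shows that $h$ is relevant and $\hat k$ is not necessary. If none exists, Lemma~\ref{lem:first}(3) and Claim~2 show that every theory-minimal $\tau$ has $\neg a\notin\tau^\sharp$. By Claim~3, $h$ is then not relevant and $\hat k$ is necessary.

For $\CPL$, the same argument applies with the values $\{0,1\}$, all $D_p=\{1\}$, $\nu=\{\neg a\}$, and $1$ in place of $\val B$.
\end{proof}

\subsection{Atomic Observations: Type III and Classical Logic}

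The reduction above relies on properness, which is a very weak requirement for atomic observations. We now give a classical reduction that does not use it. Let
\begin{align*}
\Gamma_2&=\{\neg x\vee\neg x'\mid x\in X\}\cup\{\neg y\vee\neg y'\vee h\mid y\in Y\}\cup\{\neg h\vee r\mid r\in Y\cup Y'\cup\{k\}\},\\
\chi_2&=\one(X)\wedge k\wedge(h\vee\theta),
\end{align*}
and let $V$ be the set of variables of $\PP_2=\langle\Gamma_2,\chi_2\rangle$.

\begin{lemma}\label{lem:second}
The term $[\alpha]\cup\{h\}$ is a solution of $\PP_2$, and it is prime iff $\alpha$ is winning. If no $\alpha$ is winning, every prime solution omits $h$ and contains $k$.
\end{lemma}
\begin{proof}
The term has the model $[\alpha]\cup Y\cup Y'\cup\{h,k\}$, which satisfies $\Gamma_2$. Together with $\Gamma_2$, it entails $k$ and hence $\chi_2$. So it is a solution.

Let $\sigma$ be any solution. For each $x$, it contains $x$ or $x'$: otherwise, making both false in a model of $\Gamma_2\cup\sigma$ gives a model that falsifies $\chi_2$. So $\sigma$ includes some $[\alpha]$, and all models of $\Gamma_2\cup\sigma$ agree with $\alpha$ on $X$. Also, if $k\notin\sigma$, then $\Gamma_2,\sigma\models h$, since in a model with $h$ false we could make $k$ false.

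Let $\alpha$ be winning and let $\sigma$ be a solution weaker than $[\alpha]\cup\{h\}$. Then $[\alpha]\subseteq\sigma$. As $\Gamma_2$ does not mention $Z$, neither does $\sigma$. Suppose that $\Gamma_2\cup\sigma$ has a model with $h$ false, and let $\beta$ be its restriction to $Y$. Since $\beta$ does not refute $\alpha$, we can change the model on $Z$ so as to falsify $\theta$, and with it $\chi_2$. This is impossible. Thus $\Gamma_2,\sigma\models h$, and $[\alpha]\cup\{h\}$ is prime.

Now let $\beta$ refute $\alpha$, and put $\rho=[\alpha]\cup[\beta]\cup\{k\}$. Viewed as a valuation, $\rho$ satisfies $\Gamma_2$ and falsifies $h$. Every model of $\Gamma_2\cup\rho$ with $h$ false agrees with $\alpha$ on $X$ and with $\beta$ on $Y$, so it satisfies $\theta$. Hence $\rho$ is a solution. It is strictly weaker than every solution that includes $[\alpha]$ and entails $h$ modulo $\Gamma_2$. In particular, $[\alpha]\cup\{h\}$ is not prime. If no $\alpha$ is winning, it follows that no prime solution entails $h$ modulo $\Gamma_2$. Each therefore omits $h$ and contains $k$.
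\end{proof}

If $\alpha$ is winning, the prime solution $[\alpha]\cup\{h\}$ contains $h$ and omits $k$. So recognition, relevance, and necessity with respect to prime solutions of $\PP_2$ are hard for $\Pii2$, $\Sig3$, and $\Pii3$.

\begin{theorem}\label{th:atomicIII}
In $\CPL$ and in every language of type III, recognition, relevance, and necessity are complete for $\Pii2$, $\Sig3$, and $\Pii3$ for atomic observations. For $\CPL$ and $\Lcirc$, this holds with unrestricted hypotheses.
\end{theorem}
\begin{proof}
Let $q$ be fresh. In $\CPL$, take $\langle\Gamma_2\cup\{\neg\chi_2\vee q\},q\rangle$. A proper solution contains neither $q$ nor $\neg q$. The proper solutions are thus the solutions of $\PP_2$, with the same weakness relation, and Lemma~\ref{lem:second} applies.

For type III, let $S$ be a sign containing $\val T$ and $\val F$ but not $\val B$, and put $K=\{S{:}p\mid p\in V\}$. Take the observation $q$, the hypotheses $K\cup\{p,\neg p\mid p\in V\}$, and the theory
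\[
\Gamma_3=\Gamma_2\cup\{p\vee\neg p\mid p\in V\}\cup\Bigl\{q\vee\neg\chi_2\vee\bigvee_{p\in V}(p\wedge\neg p)\Bigr\}.
\]
All solutions are proper. If a solution $\tau$ had $\val B\in\tau[p]$ for some $p\in V$, we could change a model of $\Gamma_3\cup\tau$ by giving $p$ the value $\val B$ and $q$ the value $\val N$. The result would satisfy $\Gamma_3\cup\tau$ but not $q$. So every solution includes $K$. The models of $\Gamma_3\cup K$ are the valuations that are classical on $V$ and satisfy $\Gamma_2$ and $q\vee\neg\chi_2$. Hence the theory-minimal solutions are exactly the terms $K\cup\tau$ with $\tau$ a prime solution of $\PP_2$.

Finally, allow all $\Lcirc$-literals, and let $\tau$ be a proper solution. Then $\tau[q]$ contains a value $c\notin\val{TB}$. The argument above, with $c$ in place of $\val N$, gives $\circ p\in\tau$, and so $\bullet p\notin\tau$, for all $p\in V$. The term $\tau\setminus\tau_q$ is a proper solution: a model of it and $\Gamma_3$ that falsifies $q$ would become a model of $\Gamma_3\cup\tau$ on giving $q$ the value $c$. If $\tau_q\neq\varnothing$, this term is strictly weaker than $\tau$. Indeed, $q$ can take both values $\val T$ and $\val B$ in its models with $\Gamma_3$, while each of $\neg q,\circ q,\bullet q$ excludes one of them. So the new hypotheses do not change the theory-minimal solutions.
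\end{proof}

\subsection{Atomic Observations: Types I and II}

\begin{theorem}\label{th:atomicII}
For atomic observations, all three problems are in $\Pt$ in languages of type~I. In languages of type~II, recognition is in $\Pt$, relevance is $\np$-complete, and necessity is $\conp$-complete. In both types, recognising prime solutions for arbitrary observations is in $\DP$.
\end{theorem}
\begin{proof}
Let $\tau$ be a solution and $\sigma$ a strictly weaker solution. The term $(\bar\tau\setminus\bar\tau_p)\cup\sigma_p$ of Lemma~\ref{lem:exchange} includes $\sigma$, so it is a strictly weaker solution too. There are polynomially many terms of this form, and we can list those that are strictly weaker than $\tau$ in polynomial time. Checking that $\tau$ is a solution is in $\conp$, and checking that none of the listed terms is a solution is in $\np$. This proves the last statement.

Let the observation be a variable $q$. Proper solutions can now be recognised in polynomial time, and a solution $\sigma$ is proper iff $\sigma[q]\not\subseteq\val{TB}$. If $\sigma$ above is proper, then $(\bar\tau\setminus(\bar\tau_p\cup\bar\tau_q))\cup\sigma_p\cup\sigma_q$ is a strictly weaker proper solution. Again there are polynomially many candidates. So recognition is in $\Pt$, relevance is in $\np$, and necessity is in $\conp$.

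In type I, every term has greatest model $v_{\val B}$. By the proof of Lemma~\ref{lem:exchange}(1), whether $\Gamma,\tau\models S{:}p$ holds depends only on $\tau_p$. So the theory-minimal solutions are the terms $\rho\cup\eta$, where $\rho$ is theory-minimal among the terms over $q$, and $\eta$ is any set of hypotheses over other variables that $\Gamma$ entails. There are boundedly many $\rho$, so relevance and necessity are in $\Pt$.

In type II, some sign $S$ is disjoint from some $D\in\{\val{TB},\val{FB}\}$. Let $\theta$ be a formula over $X$, and let $a,b$ be fresh. Put $D_q=\val{TB}$ and $D_p=D$ for $p\neq q$. Take $\langle\hat\Gamma,q,\Hy\rangle$ with
\[
\Gamma=\{x\vee x'\mid x\in X\}\cup\{q\vee(b\wedge(a\vee\theta^*))\},\qquad\Hy=\{S{:}p\mid p\in X\cup X'\cup\{a,b\}\}.
\]
All solutions are proper. Modulo $\hat\Gamma$, a solution entails only its own hypotheses, since any other variable can be given the value $\val B$. So the theory-minimal solutions are the subset-minimal ones. Identify a term with its set $W$ of variables. By Lemma~\ref{lem:shadow}, $W$ is a solution iff it contains no pair $x,x'$ and either $b\in W$, or $a\in W$ and $(X\cup X')\setminus W$ falsifies $\theta^*$. If $\theta$ is valid, $\{b\}$ is the only minimal solution. Otherwise, some minimal solution contains $a$ and omits $b$. Thus $S{:}a$ is relevant iff $\theta$ is not valid, and $S{:}b$ is necessary iff $\theta$ is valid.
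\end{proof}

\subsection{Arbitrary Observations: Type I}

Here every term is satisfiable with $\Gamma$. The difficulty is that a term which is weaker modulo $\Gamma$ can be improper although the original term is proper. We show that this affects the answer at no more than one variable.

\begin{theorem}\label{th:Iupper}
In a language of type I, recognition is in $\BH$, and it is in $\DP$ unless the language is exceptional. Consequently, relevance is in $\Sig2$ and necessity is in $\Pii2$.
\end{theorem}
\begin{proof}
Let $G_p=\{c\mid v_{\val B}[p\mapsto c]\models\Gamma\}$. This set is upward closed and contains $\val B$. Call $\tau[p]\cap G_p$ the \emph{trace} of $\tau$ at $p$; it is the set of values of $p$ in the models of $\Gamma\cup\tau$. So $\sigma$ is weaker than $\tau$ iff each trace of $\sigma$ includes the corresponding trace of $\tau$. Writing $\up S$ for the upward closure of $S$, we obtain from persistence:
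\begin{equation}\label{eq:up}
\text{if }\sigma\models\chi\text{ and }\up\tau[p]\subseteq\up\sigma[p]\text{ for all }p,\text{ then }\tau\models\chi.
\end{equation}

\emph{Normalisation.} Among the sets $\rho$ of hypotheses over $p$ with a given trace, one has greatest $\up\rho[p]$. Indeed, the only incomparable non-empty up-sets are $\val{TB}$ and $\val{FB}$. If both occur, then $\val{TB}\cap G_p=\val{FB}\cap G_p$, so $G_p=\{\val B\}$, and we can take $\rho=\varnothing$. Given an input term $\tau_0\subseteq\Hy$, make this choice at every variable, keeping the traces, and call the result $\tau$. This takes polynomial time. By~\eqref{eq:up}, $\tau\not\models\chi$ whenever $\tau_0\not\models\chi$. So $\tau_0$ is theory-minimal iff $\tau_0\not\models\chi$ and $\tau$ is theory-minimal.

\emph{Relaxations.} A \emph{relaxation at $p$} is a set $\rho$ of hypotheses over $p$ whose trace at $p$ strictly includes that of $\tau$. Put $\tau^\rho=(\tau\setminus\tau_p)\cup\rho$. Call $\rho$ \emph{successful} if $\Gamma,\tau^\rho\models\chi$; this depends only on its trace. Call $\rho$ \emph{safe} if $\up\tau[p]\subseteq\up\rho[p]$. There are polynomially many relaxations. If $\sigma$ is a solution weaker than $\tau$, then $\sigma_p$ is a successful relaxation at every $p$ where the traces differ, because $\Gamma,\tau^{\sigma_p}\models\sigma$.

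Call $p$ \emph{critical} if $G_p=\val{TFB}$, $\tau[p]=\val{BN}$, and $\val{BN}{:}p\in\tau$. We claim:
\begin{equation}\label{eq:safe}
\text{if $p$ is not critical, every relaxation $\rho$ at $p$ has the same trace as a safe one.}
\end{equation}
If the trace of $\rho$ is $G_p$, take $\varnothing$. If $G_p=\four$, take $\rho$. Otherwise, $\{\val B\}\subseteq\tau[p]\cap G_p\subsetneq\rho[p]\cap G_p\subsetneq G_p$ forces $G_p=\val{TFB}$. Then $\tau[p]$ is $\{\val B\}$ or $\val{BN}$, and the trace of $\rho$ is $\val{TB}$ or $\val{FB}$. If $\tau[p]=\{\val B\}$, then $\rho$ is safe. If $\tau[p]=\val{BN}$, then $\tau$ contains both $\val{TBN}{:}p$ and $\val{FBN}{:}p$, as $p$ is not critical. One of these literals is the required relaxation.

\emph{The test.} Consider the following conditions.
\begin{itemize}
\item[$A$:] $\tau_0\not\models\chi$, and no safe relaxation is successful.
\item[$E$:] $\Gamma,\tau\models\chi$.
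\item[$C$:] Some relaxation is successful.
\item[$I$:] $\tau^\rho\models\chi$ for some relaxation $\rho$.
\end{itemize}
The conditions $A$, $\neg E$, $\neg C$, and $\neg I$ are in $\np$, since each is witnessed by polynomially many valuations. Also, $I\Rightarrow C\Rightarrow E$. We show that $\tau_0$ is theory-minimal iff $A\wedge E\wedge(\neg C\vee I)$.

Clearly $E$ is necessary, and so is $A$ by~\eqref{eq:up}. Assume both. If $C$ fails, no strictly weaker solution exists. If $C$ holds and $I$ fails, a successful relaxation gives a strictly weaker proper solution. It remains to show that $I$ implies minimality.

Let $\tau^\rho\models\chi$, where $\rho$ is a relaxation at $p$. By $A$ and~\eqref{eq:safe}, $p$ is critical. Suppose that $r\neq p$ is critical too. As $\val N\in\tau[r]$, \eqref{eq:up} gives $\tau^\rho\setminus\tau_r\models\chi$, whence $\Gamma,\tau\setminus\tau_r\models\chi$. Then $\varnothing$ is a successful safe relaxation at $r$, contrary to $A$. So $p$ is the only critical variable.

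Successful relaxations at $p$ are unsafe, so they exclude $\val N$, and each admits $\val T$ or $\val F$. If $\val T$ and $\val F$ were both admitted by successful relaxations at $p$, then $\varnothing$ would be successful, because $G_p=\val{TFB}$. Hence all of them admit the same set of values $\rho[p]$. Now let $\sigma$ be a strictly weaker solution. By $A$ and~\eqref{eq:safe}, it has the same trace as $\tau$ at every $r\neq p$, so $\up\sigma[r]\subseteq\up\tau[r]$ by normalisation. Moreover, $\sigma_p$ is a successful relaxation, so $\sigma[p]=\rho[p]$. By~\eqref{eq:up}, $\sigma\models\chi$. Thus $\sigma$ is not proper, as required.

The test defines $(L_1\setminus L_2)\cup(L_3\setminus L_4)$, where $L_1,\ldots,L_4$ are given by $A$, $A\wedge\neg I$, $A\wedge\neg C$, and $A\wedge\neg E$. So it is in $\BH$. If $\val{BN}$ is not a sign, no variable is critical, and the test reduces to $A\wedge E$. If $\val{TFB}$ is not a sign, all signs are closed under meets, so every term has a least model. Then $I$ is decidable in polynomial time, and $A\wedge(\neg C\vee I)$ is in $\np$. In both cases the test is in $\DP$.
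\end{proof}

\begin{theorem}\label{th:Ilower}
In a language of type I, recognition is $\DP$-hard, relevance is $\Sig2$-hard, and necessity is $\Pii2$-hard. In an exceptional language, recognition is $\BH$-hard.
\end{theorem}
\begin{proof}
The first two reductions use $\Gamma=\{z\vee z'\mid z\in Z\}$, negation-free observations, and hypotheses that are variables not occurring in $\Gamma$. We may thus reason classically, and the theory-minimal solutions are the subset-minimal proper ones.

Given $\theta_1,\theta_2$ over $Z$, take $\Hy=\{h,k\}$ and $\chi=\one(Z)\wedge k\wedge\theta_1^*\wedge(h\vee\theta_2^*)$. Then $\{h,k\}$ is theory-minimal iff $\theta_1$ is valid and $\theta_2$ is not. This gives $\DP$-hardness.

Given $\theta$ over $Y\cup Z$, take $\Hy=Y\cup Y'\cup\{h,k\}$ and $\chi=\two(Y)\vee(\one(Z)\wedge(k\vee(h\wedge\theta^*)))$. A solution is proper iff it contains no pair $y,y'$. If $\exists Y\,\forall Z\,\theta$ is true, some $[\beta]\cup\{h\}$ is a proper solution, and any minimal solution within it contains $h$ and omits $k$. If it is false, $\{k\}$ is the only minimal proper solution. This gives the bounds for relevance and necessity.

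Finally, let $\LL$ be exceptional and let $L_1\supseteq\cdots\supseteq L_4$ be in $\np$. From an input $w$, compute formulas $\theta_1,\ldots,\theta_4$ in pairwise disjoint variables such that $\theta_i$ is classically valid iff $w\notin L_i$. A disjunction of some of them is valid iff the one with the largest index is valid. Let $U$ be the set of their variables, let $p,g$ be fresh, and put $M=\{\val{TFB}{:}u\mid u\in U\}$. Take $\Gamma=\{p\vee\neg p,g\}$, $\Hy=M\cup\{p,\bullet p\}$, and
\[
\chi=\bigwedge_{u\in U}(u\vee\neg u)\wedge\bigl(\theta_1\vee(p\wedge\theta_2)\vee(p\wedge g\wedge\theta_3)\vee(p\wedge\neg p\wedge\theta_4)\bigr).
\]
Every solution includes $M$. By persistence, entailment of $\chi$ can be checked on minimal models, and these are classical on $U$ for terms that include $M$. We obtain:
\begin{center}
\begin{tabular}{lll}
Term&is a solution iff&entails $\chi$ alone iff\\\midrule
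$M$&$w\notin L_1$&$w\notin L_1$\\
$M\cup\{p\}$&$w\notin L_3$&$w\notin L_2$\\
$M\cup\{\bullet p\}$&$w\notin L_4$&$w\notin L_1$
\end{tabular}
\end{center}
The first two terms are the only ones that include $M$ and are strictly weaker than the third. So $M\cup\{\bullet p\}$ is theory-minimal iff $w\in L_1\setminus L_4$ and $w\notin L_2\setminus L_3$, that is, iff $w\in(L_1\setminus L_2)\cup(L_3\setminus L_4)$.
\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{Related Problems}

Lemma~\ref{lem:second} settles three further questions. In each case, the upper bounds follow by the guess-and-check argument of Section~\ref{sec:abd}.

A clause $\pi$ is a \emph{theory prime implicate} of $\Sigma$ with respect to $\Phi$~\cite{Marquis} if $\Sigma,\Phi\models\pi$, and every clause $\pi'$ with $\Sigma,\Phi\models\pi'$ and $\Phi,\pi'\models\pi$ satisfies $\Phi,\pi\models\pi'$.

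\begin{corollary}
Recognising theory prime implicates in $\CPL$ is $\Pii2$-complete, even if $\Phi$ is Horn and $\Sigma\models\Phi$.
\end{corollary}
\begin{proof}
Take $\Phi=\Gamma_2$ and $\Sigma=\Gamma_2\cup\{\neg\chi_2\}$. By contraposition, a solution of $\PP_2$ is prime iff its negation is a theory prime implicate.
\end{proof}

In~\cite{IK}, variables take values in $[0,1]$, hypotheses are interval literals such as $p\geq\val1$ and $p\leq\val0$, and entailment, which preserves the value $1$, is in $\conp$. The connectives behave classically on $\{0,1\}$, and $\max(p,1-p)$ is definable as $p\vee\neg p$.

\begin{corollary}
For theory-minimal solutions in \L{}ukasiewicz logic, recognition, relevance, and necessity are complete for $\Pii2$, $\Sig3$, and $\Pii3$.
\end{corollary}
\begin{proof}
Take the theory $\Gamma_2\cup\{\neg\chi_2\vee q\}\cup\{p\vee\neg p\mid p\in V\cup\{q\}\}$, the observation $q$, and the hypotheses $p\geq\val1$ and $p\leq\val0$ for $p\in V$. All models of the theory are two-valued and all solutions are proper. So the theory-minimal solutions correspond to the prime solutions of $\PP_2$.
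\end{proof}

\emph{Non-atomic} $\Lcirc$-literals have the form $\circ\phi$ or $\bullet\phi$ for a compound formula $\phi$. Here $\circ\phi$ has value $\val T$ if $\phi$ has a value in $\val{TF}$, and value $\val F$ otherwise, and $\bullet\phi$ is $\neg{\circ}\phi$. With atomic literals, the problems for entailment-minimal solutions are in $\DP$, $\Sig2$, and $\Pii2$ \cite[Table~2]{BIK}. Non-atomic literals can carry the theory inside them, and this raises the complexity.

\begin{corollary}
If $\Hy$ may be any finite set of non-atomic $\Lcirc$-literals, then recognition, relevance, and necessity are complete for $\Pii2$, $\Sig3$, and $\Pii3$, both for entailment-minimal and for theory-minimal solutions.
\end{corollary}
\begin{proof}
Let $s,q$ be fresh. For each classical literal $\ell$ over $V$, put
\[
\tilde\ell=\bullet\Bigl(s\wedge\bigwedge_{p\in V}\circ p\wedge\bigwedge\Gamma_2\wedge\ell\Bigr).
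\]
The conjunction following $s$ has value $\val T$ if $v$ restricts to a classical model of $\Gamma_2\cup\{\ell\}$ on $V$, and value $\val F$ otherwise. So $v\models\tilde\ell$ iff $v(s)\in\val{BN}$ and the first case holds. Take the theory $\{\neg\chi_2\vee q\}$, the observation $q$, and the hypotheses $\tilde\ell$. The proper solutions are the terms $\tilde\tau$ with $\tau$ a solution of $\PP_2$. For such terms, $\tilde\tau$ entails $\tilde\sigma$, with or without the theory, iff $\Gamma_2,\tau\models\sigma$. Both notions of minimality thus correspond to primeness.
\end{proof}

\section{Reduction to Classical Abduction}\label{sec:emb}

The translation of $\Lcirc$-abduction in \cite[Theorem~17]{BIK} sends literals to literals. It does not preserve entailment-minimality, because any two of $p,\neg p,\bullet p$ entail the third. We instead send a literal to the set of values it excludes. Take a fresh classical variable $p^c$ for each variable $p$ and each $c\in\four$, and put
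\[
e(\tau)=\{p^c\mid c\notin\tau[p]\},\qquad e(\ell)=e(\{\ell\}).
\]
Then $e$ preserves unions, and for satisfiable $\tau$ we have $\tau\models\sigma$ iff $e(\sigma)\subseteq e(\tau)$. For example, $e(p)=\{p^{\val F},p^{\val N}\}$, $e(\neg p)=\{p^{\val T},p^{\val N}\}$, and $e(\bullet p)=\{p^{\val T},p^{\val F}\}$.

As in~\cite{BIK}, we encode a valuation $v$ by classical variables $p^+$ and $p^-$, which are true iff $v\models p$ and $v\models\neg p$, respectively. For $\phi\in\LBD$, let $\phi^\cl$ be its negation normal form with these variables in place of $p$ and $\neg p$. For $\ell=S{:}p$, let $\ell^\cl$ be a formula in $p^+,p^-$ expressing $v(p)\in S$. Given $\PP=\langle\Gamma,\chi,\Hy\rangle$, define
\begin{gather*}
\Delta=\bigwedge_{\ell\in\Hy}\Bigl(\bigwedge e(\ell)\to\ell^\cl\Bigr),\qquad
\Delta'=\bigwedge_{\ell\in\Hy}\Bigl(\ell^\cl\to\bigwedge e(\ell)\Bigr),\\
\Gamma^e=\Gamma^\cl\cup\{\Delta,\ \chi^\cl\to\Delta'\},\qquad\chi^e=\Delta\to\chi^\cl,\qquad\PP^e=\langle\Gamma^e,\chi^e,e(\Hy)\rangle.
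\end{gather*}
The classical problem $\PP^e$ has size linear in that of $\PP$.

\begin{theorem}\label{th:emb}
In every literal language, a term $\tau\subseteq\Hy$ is a (proper, entailment-minimal, theory-minimal) solution of $\PP$ iff $e(\tau)$ is such a solution of $\PP^e$. Every entailment-minimal solution of $\PP^e$ has the form $e(\tau)$, and every theory-minimal one is equivalent modulo $\Gamma^e$ to one of this form.
\end{theorem}
\begin{proof}
For $J\subseteq e(\Hy)$, let $d(J)=\{\ell\in\Hy\mid e(\ell)\subseteq J\}$. Then $e(d(J))\subseteq J$, and $d(e(\tau))$ has the same models as $\tau$. View a classical valuation as a pair $(v,J)$, where $J$ is the set of true variables in $e(\Hy)$. It satisfies $\Delta$ iff $v\models d(J)$. We make three observations.

(i) \emph{$\Gamma^e,J\models\chi^e$ iff $\Gamma,d(J)\models\chi$, and $J\models\chi^e$ iff $d(J)\models\chi$.} A countermodel $(v,J')$ to either classical entailment has $J\subseteq J'$, satisfies $\Delta$, and falsifies $\chi^\cl$. So $v$ is a countermodel to the corresponding four-valued entailment. Conversely, a four-valued countermodel $v$ gives the countermodel $(v,J)$, in which $\chi^\cl\to\Delta'$ holds vacuously.

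(ii) \emph{If $v\models\Gamma\cup\tau$ and $J_v=e(\{\ell\in\Hy\mid v\models\ell\})$, then $(v,J_v)\models\Gamma^e\cup e(\tau)$.} Indeed, $\Delta'$ holds by definition, and $\Delta$ holds because $p^{v(p)}\notin J_v$ for all $p$. In the other direction, a model of $\Gamma^e\cup J$ yields a model of $\Gamma\cup d(J)$.

By (i) and (ii), $\tau$ is a (proper) solution iff $e(\tau)$ is. Moreover, if $J$ is a proper solution, then so are $d(J)$ and the subset $e(d(J))$ of $J$.

(iii) \emph{If $\tau$ is a solution and $\sigma\subseteq\Hy$, then $\Gamma,\tau\models\sigma$ iff $\Gamma^e,e(\tau)\models e(\sigma)$.} Assume the former and let $(v,J)\models\Gamma^e\cup e(\tau)$. Then $v\models\Gamma\cup\tau$, so $v$ satisfies $\chi$ and $\sigma$. Hence $\Delta'$ holds and gives $e(\sigma)\subseteq J$. Assume the latter and let $v\models\Gamma\cup\tau$. By (ii), $e(\sigma)\subseteq J_v$, and $\Delta$ gives $v\models\sigma$.

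Thus $e$ preserves and reflects both preorders on proper solutions: entailment, and entailment modulo the theory. Every proper solution $J$ of $\PP^e$ entails the proper solution $e(d(J))$, which is in the image of $e$. So if $J$ is strictly weaker than $e(\tau)$ in either preorder, then so is $e(d(J))$. If $J$ is minimal, it is equivalent to $e(d(J))$ in that preorder, which for entailment means $J=e(d(J))$. All statements follow.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

Theorem~\ref{th:hard} supplies the nine missing lower bounds of \cite[Table~2]{BIK}, and Theorem~\ref{th:main} shows which features of a literal language are responsible for them. A literal that excludes $\val B$ lets one hypothesis have consequences for other variables. Together with properness, this already lifts relevance to the third level of the polynomial hierarchy. If some such literal also admits both classical values, the same complexity arises for atomic observations. Theorem~\ref{th:emb} allows classical procedures for either notion of minimality to be used with any literal language.

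Our classification varies the hypotheses but places no restriction on the theory, and the lower bounds for atomic observations and for type~I use a prescribed set of hypotheses, except where stated otherwise. It would be natural to classify restricted theories, such as Horn-like fragments of expansions of $\BD$ with an implication. We have also not treated non-atomic $\Lcirc$-literals when all of the infinitely many such literals are available as hypotheses.

\end{document}
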